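\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\HB}{\mathcal{HB}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hermite--Biehler sums with real zeros]{Necessary and sufficient conditions for Hermite--Biehler sums to have only real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15. Secondary 30D15, 82B20.}

\begin{abstract}
Adams and Cardon proved that certain sums of products of $n$ Hermite--Biehler functions, with coefficients $G(\pm ia_1\pm\dots\pm ia_n)$, have only real zeros when $G$ is a real entire function of genus $0$ or $1$ with only real zeros. For each $n$ we determine all real entire $G$ for which this conclusion holds. For each $a_1,\dots,a_n$ we find the largest region in which the zeros of $G$ may be placed freely; its boundary is a hyperbola. We show that a continuous $G$ works whenever $\sum a_k^2\ge\Delta^2$ if and only if it extends to a function of the Laguerre--P\'olya class of the strip $|\im z|\le\Delta$. We also answer the question of Adams and Cardon on when the zeros are simple.
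\end{abstract}

\maketitle

\section{Introduction}

For an entire function $\omega$ put $\omega^*(z)=\overline{\omega(\bar z)}$. The Hermite--Biehler class $\HB$ consists of the entire functions $\omega$ that have no zeros in $\im z\le0$ and satisfy $|\omega(z)|<|\omega^*(z)|$ for $\im z>0$; see \cite[Chapter VII]{Levin}. The zeros of $\omega+\omega^*$ are then real, and Adams and Cardon \cite{AC} found a version of this fact for several functions.

Let $n\ge2$, let $a=(a_1,\dots,a_n)$ have positive entries, and write $\|a\|^2=\sum a_k^2$. Let $G$ be \emph{real}, which for a function given on the imaginary axis means that $G(-it)=\overline{G(it)}$. For $\omega_1,\dots,\omega_n\in\HB$ define
\begin{equation}\label{eq:H}
H_n(z)=\sum_{\sigma\in\{\pm1\}^n}G(i\,\sigma\cdot a)\prod_{\sigma_k=1}\omega_k(z)\prod_{\sigma_k=-1}\omega_k^*(z).
\end{equation}
We call $G$ \emph{admissible for $a$} if, for every choice of the $\omega_k$, the function $H_n$ vanishes at no nonreal point. The main theorem of \cite{AC}, which extends \cite{Cardon2004}, says that a real entire function of genus $0$ or $1$ with only real zeros is admissible for every $a$.

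Neither the hypothesis on the genus nor the hypothesis on the zeros is necessary. The exact condition involves the Jensen polynomials
\[
J_N(t;w)=\sum_{k=0}^N\binom Nk G^{(k)}(it)\,w^k .
\]

\begin{theorem}\label{thm:fixedn}
Fix $n\ge2$. A real entire function $G$ is admissible for every $a\in(0,\infty)^n$ if and only if, for every $t>0$, the polynomial $J_{n-1}(t;w)$ has no zeros in $\im w>0$.
\end{theorem}

When $a$ is also fixed, there is a best possible condition on the zeros of $G$. Let $\cE$ be the class of functions $e^{-\gamma z^2}G_1(z)$, where $\gamma\ge0$ and $G_1\not\equiv0$ is a real entire function of genus $0$ or $1$. Put
\[
\Omega_a=\Bigl\{\lambda\in\mathbb C:\ (\im\lambda)^2\le\|a\|^2+\frac{(\re\lambda)^2}{n-1}\Bigr\}.
\]

\begin{theorem}\label{thm:region}
If $G\in\cE$ has all its zeros in $\Omega_a$, then $G$ is admissible for $a$. If $\lambda\notin\Omega_a$, then $(z-\lambda)(z-\bar\lambda)$ is not admissible for $a$.
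\end{theorem}

The region $\Omega_a$ contains the strip $|\im z|\le\|a\|$. When $n$ is allowed to vary, this part of Theorem~\ref{thm:region} has a converse in which $G$ is not even assumed to be differentiable. Let $\LP(\Delta)$ be the set of $G\in\cE$ with all zeros in $|\im z|\le\Delta$. Thus $\LP(0)$ is the Laguerre--P\'olya class.

\begin{theorem}\label{thm:strip}
Let $\Delta\ge0$, and let $G$ be a continuous real function on the imaginary axis. Then $G$ is admissible for all $n\ge2$ and all $a\in(0,\infty)^n$ with $\|a\|\ge\Delta$ if and only if $G$ is the restriction of a function in $\LP(\Delta)$.
\end{theorem}

Adams and Cardon asked when the zeros of $H_n$ are simple \cite[\S4]{AC}.

\begin{theorem}\label{thm:simple}
Let $G\in\cE$ have all its zeros in $\Omega_a$. Let $m$ be the number of its zeros in the interior of $\Omega_a$, counted with multiplicity, and put $m=\infty$ if $\gamma>0$. Then every zero of $H_n$ has multiplicity at most $\max\{1,n-m\}$. If $G$ has only real zeros and $m\le n-2$, then for suitable $\omega_k$ the function $H_n$ has a zero of multiplicity $n-m$.
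\end{theorem}

In particular, under the hypotheses of \cite{AC}, the zeros of $H_n$ are simple for every choice of the $\omega_k$ exactly when $G$ has at least $n-1$ zeros.

In \S\ref{sec:background} we describe the earlier work and restate admissibility in terms of polynomials. The four theorems are proved in \S\S\ref{sec:fixedn}--\ref{sec:simple}. Examples and the questions that we leave open are in \S\ref{sec:examples}.

\section{Theorems of de Bruijn, Obreschkoff, and Asano}\label{sec:background}

The proof in \cite{AC} combines P\'olya's Hilfssatz II \cite{Polya} with the induction of Lee and Yang \cite{LY}. The result can also be obtained from the general Lee--Yang theorems of Lieb and Sokal \cite{LS}, Borcea and Br\"and\'en \cite{BB1,BB2}, and Br\"and\'en \cite{Branden}, which allow Gaussian factors and functions of several variables. In those theorems the multiplier has no zeros in a half plane through the origin, and for our $G$ this means that $G\in\LP(0)$.

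Two classical results on nonreal zeros account for the two terms in the definition of $\Omega_a$. We will not use them in the proofs. Write $D=d/dz$.

\begin{proposition}[de Bruijn \cite{deBruijn}]
Let $G\in\LP(\Delta)$ be a polynomial, let $h>0$, and let $b$ be real. Then $e^{ib}G(s+ih)+e^{-ib}G(s-ih)$ vanishes identically or has all its zeros in $(\im s)^2\le\max\{\Delta^2-h^2,0\}$.
\end{proposition}

\begin{proposition}[Obreschkoff \cite{Obreschkoff}]
If the zeros of a real polynomial $G$ satisfy $(n-1)(\im\lambda)^2\le(\re\lambda)^2$, then $G(D)$ sends each real polynomial of degree at most $n$ with only real zeros to such a polynomial or to $0$.
\end{proposition}

De Bruijn's theorem has been extended by Br\"and\'en and Chasse \cite{BC} and by Cardon \cite{Cardon2026}. These results locate zeros in the variable $s$ of $G$, whereas the variable of $H_n$ plays the part of $b$. Obreschkoff's sector is the limit of $\Omega_a$ as $a\to0$.

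We now list the tools that we do use. Let $\DD$ be the open unit disk and $\HH$ the open upper half plane. A polynomial in $n$ variables is \emph{stable} if it has no zeros in $\HH^n$, and \emph{multiaffine} if it has degree at most one in each variable. By Hurwitz's theorem, a locally uniform limit of stable polynomials has no zeros in $\HH^n$ or vanishes identically.

\begin{proposition}[Asano \cite{Asano}; see {\cite[Proposition 2(c)]{Ruelle}}]\label{prop:asano}
If the multiaffine polynomials $\sum_S c_Sx^S$ and $\sum_S d_Sx^S$ have no zeros in $\DD^n$, then neither does $\sum_S c_Sd_Sx^S$. Here $x^S=\prod_{k\in S}x_k$.
\end{proposition}

\begin{proposition}[Grace--Walsh--Szeg\H{o}; see {\cite[Theorem A5]{Ruelle}}]\label{prop:grace}
A symmetric multiaffine polynomial $p$ is stable if and only if $p(w,\dots,w)$ has no zeros in $\HH$.
\end{proposition}

As in \cite{AC}, we attach a multiaffine polynomial to $H_n$:
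\[
Q_G(x)=\sum_\sigma G(i\,\sigma\cdot a)\prod_{\sigma_k=-1}x_k .
\]
We need a second form of it that does not degenerate as $a_k\to0$. Define commuting operators by $L_{0,w}=1+wD$ and
\begin{equation}\label{eq:L}
L_{h,w}F(s)=\frac{ih+w}{2ih}\Bigl(F(s+ih)+\frac{ih-w}{ih+w}\,F(s-ih)\Bigr),\qquad h>0.
\end{equation}
They are affine in $w$, they preserve reality when $w$ is real, and $L_{h,ih}F(s)=F(s+ih)$. For differentiable $F$ we have
\[
L_{h,w}F(s)=\frac{F(s+ih)+F(s-ih)}2+\frac w2\int_{-1}^1F'(s+ih\tau)\,d\tau ,
\]
so on smooth functions $L_{h,w}$ is continuous in $h\ge0$. For $a\in[0,\infty)^n$ put
\[
R_a(w_1,\dots,w_n)=(L_{a_1,w_1}\cdots L_{a_n,w_n}G)(0).
\]

\begin{lemma}\label{lem:equiv}
For $a\in(0,\infty)^n$ the following are equivalent: $G$ is admissible for $a$; $Q_G$ has no zeros in $\DD^n$; $R_a$ is stable. When they hold, $G(i\sum a_k)\ne0$.
\end{lemma}

\begin{proof}
Since $H_n^*=H_n$, it is enough to look for zeros in $\im z<0$. There $\omega_k\ne0$, $|\omega_k^*/\omega_k|<1$, and
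\[
H_n=\omega_1\cdots\omega_n\,Q_G(\omega_1^*/\omega_1,\dots,\omega_n^*/\omega_n).
\]
For $\omega(z)=e^{i\theta}(z-i\rho)$ with $\theta$ real and $0<\rho\le1$, the value of $\omega^*/\omega$ at $-i$ is $e^{-2i\theta}(1-\rho)/(1+\rho)$, an arbitrary point of $\DD$. Hence the first two conditions are equivalent. By \eqref{eq:L},
\[
R_a(w)=Q_G(x)\prod_k\frac{ia_k+w_k}{2ia_k},\qquad x_k=\frac{ia_k-w_k}{ia_k+w_k},
\]
and $w_k\mapsto x_k$ maps $\HH$ onto $\DD$. Finally, $Q_G(0)=G(i\sum a_k)$.
\end{proof}

The next lemma is a case of the multivariate Hermite--Biehler theorem \cite{BB1}; compare \cite[Theorem 3]{Ruelle}.

\begin{lemma}\label{lem:shift}
Let $a\in[0,\infty)^n$ with $a_1>0$. Then $R_a$ is stable if and only if the polynomial $p(w_2,\dots,w_n)=(L_{a_2,w_2}\cdots L_{a_n,w_n}G)(ia_1)$ is stable.
\end{lemma}

\begin{proof}
One direction follows by setting $w_1=ia_1$. Suppose that $p$ is stable, and let $w'=u+iv\in\HH^{n-1}$ with $u,v$ real. The polynomial $\tau\mapsto p(u+\tau v)$ has no zeros in $\HH$, so its modulus at $-i$ is at most its modulus at $i$. That is, $|p(\bar w')|\le|p(w')|$. Since $G$ is real, \eqref{eq:L} gives
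\[
R_a(w_1,w')=\frac{ia_1+w_1}{2ia_1}\Bigl(p(w')+x_1\overline{p(\bar w')}\Bigr),
\]
and this is not zero when $|x_1|<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixedn}}\label{sec:fixedn}

The main step replaces two entries of $a$ by one positive entry and one zero.

\begin{proposition}\label{prop:merge}
Let $a_1\ge a_2>0$ and $a_3,\dots,a_n\ge0$. If $R_{(s,0,a_3,\dots,a_n)}$ is stable for every $s$ with $a_1-a_2<s\le a_1+a_2$, then $R_a$ is stable.
\end{proposition}

\begin{proof}
Fix $w_3,\dots,w_n\in\HH$ and put $F=L_{a_3,w_3}\cdots L_{a_n,w_n}G$. For $s$ in the given interval, Lemma~\ref{lem:shift} shows that
\[
F(is)+wF'(is)\ne0\qquad\text{for all } w\in\HH .
\]
Hence $F(is)$ and $F'(is)$ are not both zero, and $\im\bigl(F'(is)\overline{F(is)}\bigr)\le0$. Therefore
\[
\frac d{ds}|F(is)|^2=-2\im\bigl(F'(is)\overline{F(is)}\bigr)\ge0,
\]
and so $|F(ia_1-ia_2)|\le|F(ia_1+ia_2)|$. The right side is not zero, since otherwise $F(is)$, and with it $F'(is)$, would vanish on the whole interval. It follows from \eqref{eq:L} that $L_{a_2,w_2}F(ia_1)\ne0$ for $w_2\in\HH$. By Lemma~\ref{lem:shift}, $R_a$ is stable.
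\end{proof}

For $t>0$ consider the symmetric multiaffine polynomial
\[
p_t(w_2,\dots,w_n)=\bigl((1+w_2D)\cdots(1+w_nD)G\bigr)(it).
\]
It satisfies $p_t(w,\dots,w)=J_{n-1}(t;w)$.

Suppose that $J_{n-1}(t;\cdot)$ is stable for every $t>0$. By Proposition~\ref{prop:grace} and Lemma~\ref{lem:shift}, $R_{(t,0,\dots,0)}$ is stable for every $t>0$. Permuting the entries of $a$ only permutes the variables of $R_a$. So Proposition~\ref{prop:merge} and induction on the number of positive entries show that $R_a$ is stable for every nonzero $a\in[0,\infty)^n$. By Lemma~\ref{lem:equiv}, $G$ is admissible for every $a\in(0,\infty)^n$.

Conversely, suppose that $G$ is admissible for every $a\in(0,\infty)^n$. Then
\begin{equation}\label{eq:limit}
p_t(w_2,\dots,w_n)=\lim_{h\to0^+}R_{(t,h,\dots,h)}(it,w_2,\dots,w_n)
\end{equation}
is a limit of stable polynomials. Its constant term $G(it)$ is not zero, by Lemma~\ref{lem:equiv} applied to any $a$ with $\sum a_k=t$. Hence $p_t$ is stable, and so is $J_{n-1}(t;\cdot)$. This proves Theorem~\ref{thm:fixedn}. \qed

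\smallskip
The proof uses only that $G$ has $n-1$ continuous derivatives along the imaginary axis, so the theorem holds in that generality.

\section{Proof of Theorem~\ref{thm:region}}

We first treat polynomials of degree at most two. The operator in the definition of $R_a$ is
\[
\prod_k\Bigl(\cos a_kD+w_k\frac{\sin a_kD}{a_k}\Bigr)
=1+e_1D+\Bigl(e_2-\frac{\|a\|^2}2\Bigr)D^2+\cdots,
\]
where $e_1=\sum w_k$ and $e_2=\sum_{j<k}w_jw_k$. If $G$ is a nonzero constant, so is $R_a$. If $G(z)=z-u$ with $u$ real, then $R_a=e_1-u$ is stable. If $G(z)=(z-\lambda)(z-\bar\lambda)$ with $\lambda=u+iv$, then
\[
R_a=2e_2-2ue_1+u^2+v^2-\|a\|^2 .
\]
This polynomial is symmetric in the $w_k$, although the $a_k$ need not be equal. On the diagonal it is the real quadratic
\[
n(n-1)w^2-2nuw+u^2+v^2-\|a\|^2 ,
\]
whose discriminant is $4n\bigl(u^2-(n-1)(v^2-\|a\|^2)\bigr)$. By Proposition~\ref{prop:grace} and Lemma~\ref{lem:equiv}, $G$ is admissible for $a$ if and only if $\lambda\in\Omega_a$. This proves the second assertion of the theorem.

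The coefficients of $Q_{G_1G_2}$ are the products of the corresponding coefficients of $Q_{G_1}$ and $Q_{G_2}$. By Proposition~\ref{prop:asano}, every real polynomial with all zeros in $\Omega_a$ is therefore admissible for $a$.

Now let $G\in\cE$ have its zeros in $\Omega_a$. Truncate its canonical product, keeping conjugate zeros together. Replace the exponential factor $e^{-\gamma z^2+\beta z}$ of the truncation, in which $\beta$ is real, by $(1-\gamma z^2/N)^N(1+\beta z/N)^N$ with $N$ large. This exhibits $G$ as a locally uniform limit of real polynomials with zeros in $\Omega_a$. By Hurwitz's theorem, $Q_G$ has no zeros in $\DD^n$ or vanishes identically. Since $n\ge2$, we have $\sum a_k>\|a\|$, so $i\sum a_k\notin\Omega_a$ and $Q_G(0)\ne0$. Lemma~\ref{lem:equiv} finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:strip}}

The condition $G\in\LP(\Delta)$ is sufficient by Theorem~\ref{thm:region}. For the converse, let $\cA(\Delta)$ be the set of continuous real functions on the imaginary axis for which $R_a$ is stable or identically zero whenever $n\ge2$, $a\in(0,\infty)^n$ and $\|a\|\ge\Delta$. An admissible function is not identically zero, so it suffices to prove the following.

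\begin{proposition}\label{prop:A}
Every $G\not\equiv0$ in $\cA(\Delta)$ is the restriction of a function in $\LP(\Delta)$.
\end{proposition}

\begin{proof}
Hurwitz's theorem gives three properties of $\cA(\Delta)$.
\begin{enumerate}
\item[(a)] A continuous pointwise limit of functions in $\cA(\Delta)$ is in $\cA(\Delta)$.
\item[(b)] If $G\in\cA(\Delta)$, $h>0$, $h\ge\Delta$ and $w$ is real, then $L_{h,w}G\in\cA(0)$. Indeed, the polynomial $R_a$ formed with $L_{h,w}G$ is the polynomial $R_{(a,h)}$ formed with $G$, with its last variable set equal to $w$.
\item[(c)] If $G\in\cA(\Delta)$ is infinitely differentiable and $t>\Delta$, then for each $N\ge1$ the polynomial $J_N(t;\cdot)$ is stable or zero. This follows from \eqref{eq:limit}.
\end{enumerate}

Suppose first that $G$ is entire, and let $t>\Delta$. Then $J_N(t;w/N)\to G(it+w)$ locally uniformly as $N\to\infty$. A nonzero locally uniform limit of stable polynomials in one variable has no zeros in $\HH$, and it is the product of $e^{-\gamma w^2}$, with $\gamma\ge0$, and a function of genus $0$ or $1$ \cite[Chapter VIII, \S1, Theorem 4]{Levin}. Since $G$ is real and $t>\Delta$ is arbitrary, $G\in\LP(\Delta)$. It remains to show that every $G\in\cA(\Delta)$ extends to an entire function.

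Let $\Delta=0$. Put $X=\sum_{j,l\ge1}\pm2^{-j-l}$ with independent fair signs. The sum over $l$ is uniformly distributed on $[-2^{-j},2^{-j}]$. Hence $|X|\le1$, and the characteristic function $\prod_j\sin(2^{-j}y)/(2^{-j}y)$ of $X$ decays faster than any power of $y$. So $X$ has an infinitely differentiable density, and the averages
\[
G_\varepsilon(it)=\mathbb E\,G(it+i\varepsilon X)
\]
are infinitely differentiable. Each partial sum of $X$ corresponds to a finite product of operators $L_{h,0}$, so $G_\varepsilon\in\cA(0)$ by (a) and (b). Also $G_\varepsilon\to G$ locally uniformly on the imaginary axis as $\varepsilon\to0$. For small $\varepsilon$, Lemma~\ref{lem:smooth} below shows that $G_\varepsilon$ is entire, and so $G_\varepsilon\in\LP(0)$. By Lemma~\ref{lem:compact} below, $G$ extends to an entire function.

Finally let $\Delta>0$. By (b) and the case just proved, $L_{\Delta,0}G$ and $L_{\Delta,1}G$ extend to entire functions. Since $L_{\Delta,w}$ is affine in $w$, so does $L_{\Delta,i\Delta}G(s)=G(s+i\Delta)$.
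\end{proof}

We now supply the two lemmas. The first uses an inequality of Sz\'asz \cite{Szasz}: if the polynomial $p(w)=1+c_1w+c_2w^2+\cdots$ has no zeros in $\HH$, or none in $-\HH$, then
\begin{equation}\label{eq:szasz}
|p(w)|\le\exp\bigl(|c_1||w|+3(|c_1|^2+|c_2|)|w|^2\bigr).
\end{equation}

\begin{lemma}\label{lem:smooth}
An infinitely differentiable $G\not\equiv0$ in $\cA(0)$ extends to an entire function.
\end{lemma}

\begin{proof}
Put $g(t)=G(it)$ and $U=\{t\ne0:g(t)\ne0\}$. For $t\in U$, property (c) and the identity $J_N(-t;w)=\overline{J_N(t;\bar w)}$ allow us to apply \eqref{eq:szasz} to $J_N(t;w/N)/g(t)$. Here $|c_1|=|g'(t)/g(t)|$ and $|c_2|\le|g''(t)/g(t)|$. Apply Cauchy's estimate on $|w|=r$ and let $N\to\infty$. For every $r>0$ this gives
\[
|g^{(k)}(t)|/k!\le M_r(t)\,r^{-k}\qquad(k\ge0),
\]
with $M_r$ continuous on $U$. By Taylor's theorem, $g$ agrees with an entire function on each component of $U$.

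Let $E\not\equiv0$ be one of these entire functions, and let $Z$ be the set of real points at which $g$ and $E$ have the same Taylor series. Then $Z$ is closed and not empty. If $t_0\in Z$, the Taylor series of $g$ at $t_0$ is not zero, so a punctured neighborhood of $t_0$ lies in $U$. On each side of $t_0$, then, $g$ agrees with an entire function. That function has the same Taylor series at $t_0$ as $g$, so it is $E$. Thus $Z$ is open, and $Z=\mathbb R$.
\end{proof}

The second lemma is a variant of the classical convergence theorems for the Laguerre--P\'olya class \cite[Chapter VIII]{Levin}.

\begin{lemma}\label{lem:compact}
If $F_\nu\in\LP(0)$ converge locally uniformly on the imaginary axis to $G\not\equiv0$, then $G$ extends to an entire function.
\end{lemma}

\begin{proof}
Choose $\tau>0$ with $G(i\tau)\ne0$. Let $F\in\LP(0)$ have zeros $\alpha_j$ and Gaussian factor $e^{-\gamma z^2}$, and put
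\[
\kappa=\gamma+\frac12\sum_j\frac1{\alpha_j^2+\tau^2},\qquad
\beta=\frac{F'(i\tau)}{F(i\tau)},\qquad b=\re\beta .
\]
The canonical product shows that $\im\beta=-2\tau\kappa$. Since $\log(1+3y)\ge y$ for $0\le y\le1$, it also shows that
\begin{equation}\label{eq:kappa}
\log\Bigl|\frac{F(2i\tau)}{F(i\tau)}\Bigr|
=3\gamma\tau^2+\frac12\sum_j\log\Bigl(1+\frac{3\tau^2}{\alpha_j^2+\tau^2}\Bigr)\ge\tau^2\kappa .
\end{equation}
With $w=z-i\tau$ and $v_j=w/(\alpha_j-i\tau)$ we have $F(z)=F(i\tau)e^{\beta w-\gamma w^2}\prod_j(1-v_j)e^{v_j}$. The inequality $|(1-v)e^v|\le e^{|v|^2/2}$ now yields
\begin{equation}\label{eq:normal}
|e^{-bz}F(z)|\le|F(i\tau)|\exp\bigl(2\tau\kappa|w|+\kappa|w|^2\bigr).
\end{equation}

Apply this to $F_\nu$. The numbers $\kappa_\nu$ are bounded by \eqref{eq:kappa}. By \eqref{eq:normal} and Montel's theorem, a subsequence of $e^{-b_\nu z}F_\nu(z)$ converges locally uniformly to an entire function $K$, and $|K(i\tau)|=|G(i\tau)|\ne0$. Along this subsequence, $e^{ib_\nu t}$ converges uniformly for $t$ near $\tau$. These functions are then equicontinuous, which forces the $b_\nu$ to be bounded. If $b$ is a limit point of the $b_\nu$, then $e^{bz}K(z)$ extends $G$.
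\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

For a function $K$ that is admissible for $a$, put
\[
\Phi_K(\theta)=\sum_\sigma K(i\,\sigma\cdot a)e^{i\sigma\cdot\theta}
=e^{i\sum\theta_k}\,Q_K(e^{-2i\theta_1},\dots,e^{-2i\theta_n}).
\]
We begin with a known property of Lee--Yang polynomials; see \cite{AV} and \cite[Lemma 2.4]{WY}.

\begin{lemma}\label{lem:order}
Let $\theta^0\in\mathbb R^n$, and let $\Phi_K$ vanish to order $\mu$ at $\theta^0$. Then $\mu\le n$. If $\theta(z)$ is a holomorphic curve with $\theta(z_0)=\theta^0$ and $\theta'(z_0)\in(0,\infty)^n$, then $\Phi_K(\theta(z))$ vanishes to order exactly $\mu$ at $z_0$.
\end{lemma}

\begin{proof}
The number $\mu$ is the order at a point of the nonzero polynomial $Q_K$, whose degree is at most $n$. The lowest homogeneous term $\Phi^0(v)=\lim_{\varepsilon\to0^+}\varepsilon^{-\mu}\Phi_K(\theta^0+\varepsilon v)$ has no zeros in $(-\HH)^n$, by Lemma~\ref{lem:equiv} and Hurwitz's theorem. Hence $\Phi^0(v)=i^\mu\Phi^0(-iv)\ne0$ for $v\in(0,\infty)^n$.
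\end{proof}

Let $z_0$ be a zero of $H_n$ of multiplicity $\mu\ge2$. It is real by Theorem~\ref{thm:region}. Near $z_0$ write $\omega_k=\rho_ke^{i\theta_k}$ and $\omega_k^*=\rho_ke^{-i\theta_k}$, with $\rho_k\ne0$ and $\theta_k$ holomorphic and $\theta_k$ real on the real axis. Since $\omega_k\in\HB$, we have $\im\theta_k(z)>0$ for $\im z>0$, and hence $\theta_k'(z_0)>0$. Also $H_n(z)=\Phi_G(\theta(z))\prod\rho_k(z)$. Put $\theta^0=\theta(z_0)$ and
\[
f_K(z)=\Phi_K(\theta^0+za).
\]
By Lemma~\ref{lem:order}, $f_G(z)=cz^\mu+\cdots$ with $c\ne0$. The map $K\mapsto f_K$ is linear, and $f_{zK}=f_K'$. If $K$ is admissible for $a$, then $f_K$ has only real zeros, because it is the sum \eqref{eq:H} formed with $K$ and $\omega_k(z)=e^{i(\theta_k^0+a_kz)}$. We will perturb $G$ without losing admissibility and produce nonreal zeros.

Suppose that $\gamma>0$. For small $\delta>0$ the function $G_\delta=e^{\delta^2z^2}G$ is admissible by Theorem~\ref{thm:region}. Define polynomials $h_k$ by $e^{yw+y^2}=\sum h_k(w)y^k/k!$. Taking $y=i\delta\,\sigma\cdot a$, we obtain
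\[
\delta^{-\mu}f_{G_\delta}(\delta w)=\sum_{k\ge\mu}\delta^{k-\mu}\frac{f_G^{(k)}(0)}{k!}h_k(w)\longrightarrow c\,h_\mu(w)\qquad(\delta\to0)
\]
locally uniformly. The sum of the squares of the zeros of $h_\mu(w)=w^\mu+\mu(\mu-1)w^{\mu-2}+\cdots$ is negative, so they are not all real. This contradicts Hurwitz's theorem. Hence $\gamma=0$.

Now write $G=pK$, where $p$ is a real polynomial of degree $d$ with all zeros in the interior of $\Omega_a$. Let $0\le j\le d+1$. For small real $\varepsilon$, the polynomial $p+\varepsilon z^j$ has $d$ zeros near those of $p$. If $j=d+1$ it has one more zero, which is large and therefore equal to its own conjugate. So all its zeros lie in $\Omega_a$, and by Theorem~\ref{thm:region} the function $f_G+\varepsilon f_K^{(j)}$ has only real zeros. Suppose that $f_K^{(j)}(z)=c'z^\nu+\cdots$ with $c'\ne0$ and $\nu\le\mu-2$. The numbers $c$ and $c'$ are real. With $\varepsilon=\delta^{\mu-\nu}c/c'$ we get
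\[
\delta^{-\mu}\bigl(f_G+\varepsilon f_K^{(j)}\bigr)(\delta w)\longrightarrow c\,w^\nu(w^{\mu-\nu}+1)\qquad(\delta\to0),
\]
and again the limit has nonreal zeros. Therefore each of $f_K,f_K',\dots,f_K^{(d+1)}$ vanishes at $0$ to order at least $\mu-1\ge1$. It follows that $f_K$ vanishes to order at least $d+\mu$. Since $K$ is admissible, Lemma~\ref{lem:order} gives $d+\mu\le n$. Thus $m$ is finite, and taking $d=m$ gives $\mu\le n-m$.

For the last assertion, $G(z)=e^{\alpha z}p(z)$ with $\alpha$ real and $\deg p=m$. Take $\omega_k(z)=-ie^{ia_k(z-\alpha)}$. Then
\[
H_n(z)=2^n\,p(D)\prod_k\sin a_kz ,
\]
which vanishes at $0$ to order exactly $n-m$. \qed

\section{Examples, applications, and open problems}\label{sec:examples}

\begin{example}[A function of infinite order]
Let $G(z)=e^{\cos z}$, and write $S=\sinh t$, $C=\cosh t$ and $y=-iw$. Then
\[
e^{-C}J_3(t;w)=1+3Sy+3(S^2+C)y^2+(S^3+3SC+S)y^3 .
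\]
For $t>0$ the coefficients are positive and $9S(S^2+C)>S^3+3SC+S$. By the Routh--Hurwitz criterion the zeros satisfy $\re y<0$, that is, $\im w<0$. By Theorem~\ref{thm:fixedn}, $G$ is admissible for every $a\in(0,\infty)^4$. By Theorem~\ref{thm:strip}, the same statement fails for some other $n$.
\end{example}

\begin{example}[Fourier transforms]
Let $a_1,a_2,\dots$ be positive with $\sum a_k^2=\Delta^2<\infty$, and let $Y=\sum\pm a_k$ with independent fair signs. If $G\in\LP(\Delta)$ has genus $0$ or $1$, then
\[
H(z)=\mathbb E\,G(iY)e^{izY}
\]
has only real zeros. For $G$ with only real zeros, results of this kind are due to Cardon \cite{Cardon2005}. To prove the claim, rescale $(a_1,\dots,a_n)$ to have norm $\Delta$ and apply Theorem~\ref{thm:region} with $\omega_k(z)=e^{ia_kz}$, using the rescaled entries. The rescaled sums tend to $Y$ and have tails at most $2e^{-t^2/2\Delta^2}$, while $G(it)=O(e^{\varepsilon t^2})$ for every $\varepsilon>0$. Hence $2^{-n}H_n\to H$ locally uniformly. Also $H\not\equiv0$, since $Y$ has no atoms.

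The strip cannot be widened. For $G(z)=z^2+v^2$ the function $H$ is even and equals $v^2-\Delta^2+c_vz^2+O(z^4)$, where $c_\Delta=\Delta^4-\sum a_k^4>0$. So $H$ has nonreal zeros when $v$ is slightly larger than $\Delta$.
\end{example}

\begin{example}[A circle theorem for Riemann's $\xi$-function]
The function $\Xi(z)=\xi(\frac12+iz)$ belongs to $\LP(\frac12)$, has infinitely many zeros, and satisfies $\Xi(it)=\xi(\frac12+t)$. Take $a_k=h>0$ and $\omega_k(z)=e^{iz}$ in Theorems~\ref{thm:region} and~\ref{thm:simple}. Whenever $nh^2\ge\frac14$, all zeros of
\[
\sum_{k=0}^n\binom nk\,\xi\bigl(\tfrac12+(2k-n)h\bigr)\,x^k
\]
are simple and lie on the unit circle. If the Riemann hypothesis holds up to height $T$, the same is true for every $h>0$ when $n\le4T^2+1$. This parallels Chasse's use of Obreschkoff's theorem for Jensen polynomials \cite{Chasse}. By Theorem~\ref{thm:strip}, $\xi(s)$ has no zeros in $\re s>\frac12+\Delta$ if and only if $\Xi$ is admissible for all $a$ with $\|a\|\ge\Delta$.
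\end{example}

Two questions are not settled here.

\begin{problem}
For fixed $n$ and $\Delta>0$, describe the functions that are admissible for all $a\in(0,\infty)^n$ with $\|a\|\ge\Delta$. Theorem~\ref{thm:fixedn} treats $\Delta=0$, and Theorem~\ref{thm:strip} treats all $n$ together. In the remaining case Theorem~\ref{thm:region} gives the best condition on the location of the zeros, but not a characterization.
\end{problem}

\begin{problem}
Adams and Cardon also ask how the zeros of $H_n$ are related to those of $\omega_k\pm\omega_k^*$. What interlacing properties hold for $G$ with zeros in $\Omega_a$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC} S. R. Adams and D. A. Cardon, \emph{Sums of entire functions having only real zeros}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3857--3866.

\bibitem{AV} L. Alon and C. Vinzant, \emph{Gap distributions of Fourier quasicrystals with integer weights via Lee--Yang polynomials}, Rev. Mat. Iberoam. \textbf{40} (2024).

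\bibitem{Asano} T. Asano, \emph{Theorems on the partition functions of the Heisenberg ferromagnets}, J. Phys. Soc. Japan \textbf{29} (1970), 350--359.

\bibitem{BB1} J. Borcea and P. Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs. I}, Invent. Math. \textbf{177} (2009), 541--569.

\bibitem{BB2} J. Borcea and P. Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs. II}, Comm. Pure Appl. Math. \textbf{62} (2009), 1595--1631.

\bibitem{Branden} P. Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs. III}, Amer. J. Math. \textbf{136} (2014), 241--253.

\bibitem{BC} P. Br\"and\'en and M. Chasse, \emph{Classification theorems for operators preserving zeros in a strip}, J. Anal. Math. \textbf{132} (2017), 177--215.

\bibitem{deBruijn} N. G. de Bruijn, \emph{The roots of trigonometric integrals}, Duke Math. J. \textbf{17} (1950), 197--226.

\bibitem{Cardon2004} D. A. Cardon, \emph{Sums of exponential functions having only real zeros}, Manuscripta Math. \textbf{113} (2004), 307--317.

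\bibitem{Cardon2005} D. A. Cardon, \emph{Fourier transforms having only real zeros}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1349--1356.

\bibitem{Cardon2026} D. A. Cardon, \emph{Positive defect for entire functions with a prescribed Laguerre--P\'olya real part}, arXiv:2612.00388.

\bibitem{Chasse} M. Chasse, \emph{Laguerre multiplier sequences and sector properties of entire functions}, Complex Var. Elliptic Equ. \textbf{58} (2013), 875--885.

\bibitem{LY} T. D. Lee and C. N. Yang, \emph{Statistical theory of equations of state and phase transitions. II}, Phys. Rev. \textbf{87} (1952), 410--419.

\bibitem{Levin} B. Ja. Levin, \emph{Distribution of zeros of entire functions}, revised ed., Amer. Math. Soc., Providence, RI, 1980.

\bibitem{LS} E. H. Lieb and A. D. Sokal, \emph{A general Lee--Yang theorem for one-component and multicomponent ferromagnets}, Comm. Math. Phys. \textbf{80} (1981), 153--179.

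\bibitem{Obreschkoff} N. Obreschkoff, \emph{Sur une g\'en\'eralisation du th\'eor\`eme de Poulain et Hermite pour les z\'eros r\'eels des polyn\^omes r\'eels}, Acta Math. Acad. Sci. Hungar. \textbf{12} (1961), 175--184.

\bibitem{Polya} G. P\'olya, \emph{Bemerkung \"uber die Integraldarstellung der Riemannschen $\xi$-Funktion}, Acta Math. \textbf{48} (1926), 305--317.

\bibitem{Ruelle} D. Ruelle, \emph{Characterization of Lee--Yang polynomials}, Ann. of Math. (2) \textbf{171} (2010), 589--603.

\bibitem{Szasz} O. Sz\'asz, \emph{On sequences of polynomials and the distribution of their zeros}, Bull. Amer. Math. Soc. \textbf{49} (1943), 377--383.

\bibitem{WY} Z.-T. Wen and Q.-Y. Yao, \emph{On common zeros of real-rooted exponential sums via Lee--Yang polynomials}, arXiv:2612.03026.

\end{thebibliography}

\end{document}
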